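\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\IM}{Im}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\dapp}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
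\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bU}{\boldsymbol{\Upsilon}}

\title[An elementary proof of normal and dynamical typicality]{An Elementary Proof of Normal and Dynamical Typicality for Random Block-Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Erd\H{o}s, Henheik and Vogel on \emph{normal typicality}, \emph{dynamical typicality} and the approach to equilibrium for random block-band matrices, with the same hypotheses and error bounds. The random matrix analysis rests on the Schur complement formula and Burkholder's inequality, and works for any fixed number of macro spaces. It takes no local law, eigenvalue rigidity or eigenstate thermalization as input. The long-time asymptotics follow from a Riemann sum.
\end{abstract}

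\maketitle

{\footnotesize\noindent Keywords: Equilibration, normal typicality, dynamical typicality, Schur complement\\
MSC Classes: 60B20, 82C10}

\section{Introduction}

Let $H$ be the Hamiltonian of a closed quantum system with Hilbert space $\Hilbert=\C^N$, and let $\psi_t=\ee^{-\ii tH}\psi_0$. In von Neumann's description \cite{vN}, the macroscopic states of the system correspond to the summands of an orthogonal decomposition $\Hilbert=\bigoplus_\nu\Hilbert_\nu$ into \emph{macro spaces}. Write $P_\nu$ for the projection onto $\Hilbert_\nu$ and $d_\nu$ for its rank. Transport from $\Hilbert_\mu$ to $\Hilbert_\nu$ is measured by $\|P_\nu\psi_t\|^2$ for a unit vector $\psi_0\in\Hilbert_\mu$. Averaging first over $\psi_0$ and then over all times gives
\begin{equation}\label{eq:objects}
w_{\mu\nu}(t)=\frac1{d_\mu}\tr\big[P_\mu\ee^{\ii tH}P_\nu\ee^{-\ii tH}\big],
\qquad
\dapp_{\mu\nu}=\frac1{d_\mu}\sum_{e\in\spec(H)}\tr(\Pi_eP_\mu\Pi_eP_\nu),
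\end{equation}
where the $\Pi_e$ are the eigenprojections of $H$.

Erd\H{o}s, Henheik and Vogel \cite{EHV} determined these three quantities for two random block matrices, in which a small parameter $\lambda$ fixes the ratios of the block sizes and the couplings. They obtained $\dapp_{\mu\nu}\approx d_\nu/N$ with error $N^{-1/2}$ (\emph{normal typicality}). They showed that $w_{\mu\nu}(t)$ and $\|P_\nu\psi_t\|^2$ follow one deterministic curve, with errors $N^{-1}$ and $N^{-1/2}$ (\emph{dynamical typicality}). They also found the leading $t^{-3}$ term in the relaxation of this curve for $t\gg1/\lambda$. Theorems~\ref{thm:normal}--\ref{thm:approach} below contain all of these statements.

\medskip

The proof in \cite{EHV} has three main ingredients, and we replace each of them.

The first is the Eigenstate Thermalization Hypothesis (ETH) for Wigner-type matrices \cite{ER}, combined with eigenvalue rigidity. This requires control of products of resolvents $G=(H-E-\ii\eta)^{-1}$ for $\eta$ down to the level spacing. However, $\dapp_{\mu\nu}-d_\nu/N$ is \emph{quadratic} in the traceless parts of the projections, so that $\eta\approx N^{-1/2}$ is enough. On this scale, and for a traceless diagonal matrix $A$, removing a single row of $H$ gives, up to factors $N^\varepsilon$,
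\begin{equation}\label{eq:idea}
|\langle AGAG^*\rangle|\lesssim1+\langle A\IM G\,A\IM G\rangle^{1/2},
\end{equation}
where $\langle\cdot\rangle$ is the normalized trace. The integrals over $E$ of the two traces in \eqref{eq:idea} differ exactly by a factor of two. Thus the inequality closes, and normal typicality follows. The argument does not distinguish between the bulk and the edges.

The second ingredient is a pair of two-resolvent global laws, one averaged and one isotropic, which \cite{EHV} obtains by analogy with a proof in \cite{ER}. We prove both as one estimate, by removing a row from a $2\times2$ triangular block matrix built from $H$.

The third is the explicit inversion of a stability operator, followed by a stationary phase analysis with a singular integrand. We keep the inverse as a geometric series. The deterministic curve is then the law of a Markov chain on the macro states after a random number of steps. Its asymptotics come from a Riemann sum, which is the same for both models.

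\medskip

We finish with the relation to earlier work. The quantities \eqref{eq:objects} were studied for general and for random Hamiltonians in \cite{TTVa,TTVb}. A footnote in \cite[Section~3.1]{EHV} points out that ETH is used there also at the spectral edges, whereas \cite{ER} covers the bulk. Our proof does not need this extension. ETH up to the edges is known for a class of generalized Wigner matrices \cite{ADXY} and for general mean-field ensembles \cite{EHR}, in both cases through multi-resolvent estimates near the level spacing. The short proof of ETH in \cite{HK} assumes that the law of $H$ is invariant under all permutations of the coordinates, which fails here.

Several of our ideas are borrowed. The closest precursor of our equation for $GAG^*$ is the $T$-equation for band matrices of Erd\H{o}s, Knowles, Yau and Yin \cite{EKYYa}, which they analyze in the bulk using a local law and fluctuation averaging; see also \cite{HM}. Estimating $\langle A\IM G\,A\IM G\rangle$ in terms of itself is the strategy of \cite{CESa}. Bounding diagonal overlaps by a finite time average is classical in quantum ergodicity, see e.g.\ \cite{ALM}. The continuity argument in $\eta$ \cite{EKYYb}, the martingale over rows \cite{BS} and the triangular linearization are standard. The Hilbert--Schmidt norm was used to unify averaged and isotropic laws in \cite{CESb}. The description of the dynamics as a superposition of random walks with Chebyshev--Bessel weights is due to Erd\H{o}s and Knowles \cite{EKa,EKb}. Our main observation is that on the scale $N^{-1/2}$ the inequality \eqref{eq:idea} needs neither a local law nor fluctuation averaging, and that it already gives the rate stated in \cite{EHV}.

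\medskip

Section~\ref{sec:main} states the three theorems, and Sections~\ref{sec:normal}--\ref{sec:approach} prove them in turn. Appendix~\ref{app} contains the proof of some standard moment bounds.

\subsection*{Notations}
For a matrix $Y$ we write $\|Y\|$, $\|Y\|_\hs$ and $\|Y\|_1$ for the operator, Hilbert--Schmidt and trace norms, and $\langle Y\rangle=N^{-1}\tr Y$. The standard basis of $\C^N$ is $\delta_1,\dots,\delta_N$. Products, quotients and moduli of vectors are taken entrywise, and scalars are identified with constant vectors. The mean and the standard deviation of $v\in\C^N$ are given by
\[
\langle v\rangle=\frac1N\sum_iv_i,\qquad
\sigma(v)^2=\big\langle|v-\langle v\rangle|^2\big\rangle=\frac1{2N^2}\sum_{i,j}|v_i-v_j|^2 .
\]
Thus $\sigma$ is a seminorm, and $\sigma(v)\le\langle|v|^2\rangle^{1/2}\le\|v\|_\infty$.

An event has \emph{very high probability} if, for each $\gamma>0$, its probability exceeds $1-N^{-\gamma}$ for large $N$. We write $X\prec Y$ or $X=\OO_\prec(Y)$ if, for each $\varepsilon>0$, the event $|X|\le N^\varepsilon Y$ has very high probability. For deterministic $\beta$, the notation $X=\OO_p(\beta)$ means that $\|X\|_{L^p}\le C_p\beta$ for all $p\ge2$. By Markov's inequality this implies $X\prec\beta$. Constants never depend on $N$, on matrix indices or on spectral parameters. Outside Section~\ref{sec:approach} they may depend on the model, in particular on $\lambda$.

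\section{Main Results}\label{sec:main}

\subsection{Any number of macro spaces}
Fix $K$ and partition $\{1,\dots,N\}$ into sets $I_1,\dots,I_K$ of sizes $d_1,\dots,d_K$, where the ratios $d_\nu/N>0$ do not depend on $N$. Let $\Hilbert_\nu$ be spanned by the $\delta_i$ with $i\in I_\nu$.

\begin{assumption}[Block matrix model]\label{ass}
Let $Q$ be an $N$-independent stochastic $K\times K$ matrix such that $d_\mu Q_{\mu\nu}=d_\nu Q_{\nu\mu}$ and some power of $Q$ has only positive entries. The matrix $H=(h_{ij})$ is Hermitian, its entries $(h_{ij})_{i\le j}$ are independent, and
\[
\E h_{ij}=0,\qquad S_{ij}:=\E|h_{ij}|^2=\frac{Q_{\mu\nu}}{d_\nu}\quad(i\in I_\mu,\ j\in I_\nu),\qquad h_{ij}=\OO_p(N^{-1/2}).
\]
\end{assumption}

The entries may be real or complex and need not be identically distributed within a block. Nothing is assumed about $\E h_{ij}^2$.

\begin{thm}[Normal typicality]\label{thm:normal}
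Under Assumption~\ref{ass}, for all $\mu,\nu$,
\[
\dapp_{\mu\nu}=\frac{d_\nu}N+\OO_\prec(N^{-1/2}).
\]
\end{thm}

With $J_n$ the Bessel functions of the first kind, define
\begin{equation}\label{eq:W}
W(t)=\sum_{n\ge0}\tau_n(t)\,Q^n,\qquad\tau_n(t)=\Big(\frac{(n+1)J_{n+1}(2t)}t\Big)^2,
\end{equation}
extended to $t=0$ by continuity. We will see in Section~\ref{sec:dyn} that $\sum_n\tau_n(t)=1$.

\begin{thm}[Dynamical typicality]\label{thm:dyn}
Under Assumption~\ref{ass}, fix $t\ge0$. Uniformly in deterministic density matrices $\varrho$ supported in $\Hilbert_\mu$,
\begin{equation}\label{eq:dyn}
\tr\big[\varrho\,\ee^{\ii tH}P_\nu\ee^{-\ii tH}\big]=W_{\mu\nu}(t)+\OO_\prec\big(N^{-1/2}\|\varrho\|_\hs\big).
\end{equation}
The choices $\varrho=P_\mu/d_\mu$ and $\varrho=\psi_0\psi_0^*$, for a unit vector $\psi_0\in\Hilbert_\mu$, give
\begin{equation}\label{eq:dyn2}
w_{\mu\nu}(t)=W_{\mu\nu}(t)+\OO_\prec(N^{-1}),\qquad
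\|P_\nu\psi_t\|^2=W_{\mu\nu}(t)+\OO_\prec(N^{-1/2}).
\end{equation}
\end{thm}

\subsection{Two and three macro spaces}
Let $\lambda\in(0,1)$. Multiplying the variances in \cite[Assumptions~2.1 and~2.6]{EHV} by the block sizes (with $\delta=\lambda$, as in the theorems there) shows that both models satisfy Assumption~\ref{ass}. The first has $(d_1,d_2)=(\lambda D,D)$ and
\begin{equation}\label{eq:Q2}
Q=\frac1{1+\lambda}\begin{pmatrix}1&\lambda\\ \lambda^2&1+\lambda-\lambda^2\end{pmatrix}.
\end{equation}
The second has $(d_1,d_2,d_3)=(\lambda^2D,\lambda D,D)$ and
\begin{equation}\label{eq:Q3}
Q=\frac1{1+\lambda+\lambda^2}\begin{pmatrix}1&\lambda+\lambda^2&0\\ \lambda^2+\lambda^3&1-\lambda^3&\lambda\\ 0&\lambda^2&1+\lambda\end{pmatrix}.
\end{equation}

\begin{thm}[Approach to equilibrium]\label{thm:approach}
Set $c_{12}=-1$ for the model \eqref{eq:Q2}, and $(c_{12},c_{13},c_{23})=(3,-4,-1)$ for the model \eqref{eq:Q3}. Then for $\mu<\nu$, as $\lambda\to0$ and $\lambda t\to\infty$,
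\[
W_{\mu\nu}(t)=\frac{d_\nu}N+\frac{c_{\mu\nu}+o(1)}{\pi(\lambda t)^3},\qquad
W_{\nu\mu}(t)=\frac{d_\mu}N+\lambda^{\nu-\mu}\,\frac{c_{\mu\nu}+o(1)}{\pi(\lambda t)^3}.
\]
\end{thm}

\subsection{Discussion}
Theorem~\ref{thm:normal} contains Theorems~2.2 and~2.7 of \cite{EHV}. Inserting Theorem~\ref{thm:approach} into \eqref{eq:dyn2} gives Theorems~2.3, 2.5, 2.8 and~2.10 there. The constants $C(\lambda)$ and $C(\lambda,t)$ in those statements are absorbed in $\prec$, because $N\to\infty$ is taken first. For \eqref{eq:Q2} we have $(Q^n)_{12}=(1-(1-\lambda)^n)\,d_2/N$, so \eqref{eq:W} also gives the exact formula of \cite[Remark~2.4]{EHV}.

We bound the eigenvector overlaps in mean square and do not prove ETH for individual eigenvectors. Where optimal ETH and rigidity are available throughout the spectrum, the identity \eqref{eq:quadratic} below improves the error in Theorem~\ref{thm:normal} to $N^{-1}$.

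Apart from textbook analysis and linear algebra, we quote two things. One is Burkholder's inequality \cite{Bur}, combined with the triangle inequality in $L^{p/2}$: martingale differences $D_k$ satisfy
\begin{equation}\label{eq:burk}
\Big\|\sum_kD_k\Big\|_{L^p}\le C_p\Big(\sum_k\|D_k\|_{L^p}^2\Big)^{1/2},\qquad p\ge2.
\end{equation}
The other consists of the formulas \cite[9.1.21, 9.1.27, 9.2.1]{AS}
\begin{gather}
\ii^nJ_n(2t)=\frac1\pi\int_0^\pi\ee^{2\ii t\cos\theta}\cos(n\theta)\,\dd\theta,\label{eq:Jint}\\
J_{n-1}(2t)+J_{n+1}(2t)=\frac ntJ_n(2t),\label{eq:Jrec}\\
\sqrt{\pi t}\,J_n(2t)=\cos\Big(2t-\frac{n\pi}2-\frac\pi4\Big)+O(1/t)\qquad(n=0,1,\ t\ge1).\label{eq:Jasy}
\end{gather}

\section{Normal typicality: Proof of Theorem \ref{thm:normal}}\label{sec:normal}

\subsection{Removing one row}
Let $G=G(z)=(H-z)^{-1}$ for $z\notin\R$, and let $h_i$ be the $i$-th column of $H$ with its $i$-th entry set to zero. Let $H^{(i)}$ be the minor of $H$ without row and column $i$. We write $G^{(i)}$ for its resolvent, padded by a zero row and column, and $\E_i=\E[\,\cdot\,|H^{(i)}]$. The Schur complement formula reads
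\begin{equation}\label{eq:schur}
\begin{gathered}
G=G^{(i)}+(\delta_i-G^{(i)}h_i)\,G_{ii}\,(\delta_i^*-h_i^*G^{(i)}),\\
-1/G_{ii}=z+h_i^*G^{(i)}h_i-h_{ii}.
\end{gathered}
\end{equation}
The following standard bounds are proved in Appendix~\ref{app}. Since $h_i$ is independent of $H^{(i)}$, we may apply the first two conditionally on $H^{(i)}$.

\begin{lemma}[Moment bounds]\label{lem:mom}
For deterministic $b\in\C^N$ and $Y\in\C^{N\times N}$,
\[
b^*h_i=\OO_p\big(N^{-1/2}\|b\|\big),\qquad
h_i^*Yh_i-\sum_{j\ne i}S_{ij}Y_{jj}=\OO_p\big(N^{-1}\|Y\|_\hs\big).
\]
Moreover, $\|H\|\prec1$.
\end{lemma}

The matrix $S$ is symmetric and stochastic, with $S_{ij}\le C/N$. It acts as $Q$ on vectors that are constant on each block, and vanishes on their orthogonal complement. By the Perron--Frobenius theorem and the Cauchy--Schwarz inequality, there is an $N$-independent $\kappa\in(0,1)$ such that
\begin{equation}\label{eq:gap}
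\langle Sv\rangle=\langle v\rangle,\qquad\sigma(Sv)\le(1-\kappa)\sigma(v),\qquad\|Sv-\langle v\rangle\|_\infty\le C\sigma(v).
\end{equation}

\subsection{Proof of Theorem \ref{thm:normal}}
The matrices $A_\mu=P_\mu-d_\mu/N$ are traceless. Hence the linear terms cancel when we insert them in \eqref{eq:objects}, and
\begin{equation}\label{eq:quadratic}
\dapp_{\mu\nu}-\frac{d_\nu}N=\frac N{d_\mu}\sum_e\langle\Pi_eA_\mu\Pi_eA_\nu\rangle.
\end{equation}
By Cauchy--Schwarz it suffices to prove
\begin{equation}\label{eq:goal}
\sum_e\langle\Pi_eA\Pi_eA\rangle\prec N^{-1/2}
\end{equation}
for deterministic $A=\diag(a)$ with $a\in[-1,1]^N$ and $\langle a\rangle=0$. Note that then $|\langle av\rangle|\le\sigma(v)$ for every $v\in\C^N$.

Fix $\varepsilon\in(0,1/4)$ and set
\[
\eta_0=N^{-1/2+2\varepsilon},\qquad\mathbb D=\{z=E+\ii\eta:\ |E|\le N^\varepsilon,\ \eta_0\le\eta\le1\}.
\]
Let $X=GAG^*$ and $\Lambda=\langle A\IM G\,A\IM G\rangle^{1/2}$, and let $g,x\in\C^N$ be the diagonals of $G$ and $X$. We define error vectors $\Upsilon$ and $\Theta$ by
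\begin{equation}\label{eq:sce}
-1/g=z+Sg+\Upsilon,\qquad x=|g|^2(a+Sx+\Theta).
\end{equation}
The next two lemmas are proved in Sections~\ref{sec:pferr} and~\ref{sec:pfflat}.

\begin{lemma}[Size of the errors]\label{lem:err}
With very high probability, for all $z\in\mathbb D$,
\[
\|\Upsilon\|_\infty\le N^{-\varepsilon}\Big(\eta+\sqrt{\eta\langle\IM g\rangle}\Big),\qquad\|\Theta\|_\infty\le N^\varepsilon+\Lambda.
\]
\end{lemma}

\begin{lemma}[The diagonal of $G$ is nearly constant]\label{lem:flat}
For large $N$, on the event of Lemma~\ref{lem:err}, we have $\|g\|_\infty^2\le1+\kappa$ and $\sigma(g)^2\le\eta$ for all $z\in\mathbb D$.
\end{lemma}

We work on this event intersected with $\{\|H\|\le N^\varepsilon/2\}$. Let $z\in\mathbb D$, and split the second equation of \eqref{eq:sce} as
\[
x=|g|^2(a+\Theta)+|g|^2\big(Sx-\langle x\rangle\big)+\langle x\rangle|g|^2.
\]
The Ward identity $G^*G=\IM G/\eta$ gives $|\langle x\rangle|=|\langle a\IM g\rangle|/\eta\le\sigma(g)/\eta$. Also $\sigma(|g|^2)\le2\|g\|_\infty\sigma(g)\le3\sigma(g)$. Applying $\sigma$ to the three terms and using \eqref{eq:gap}, we get
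\[
\sigma(x)\le2\big(1+\|\Theta\|_\infty\big)+(1+\kappa)(1-\kappa)\,\sigma(x)+3\sigma(g)^2/\eta.
\]
The middle term is absorbed on the left, and the last term is at most $3$. Therefore
\begin{equation}\label{eq:key}
|\langle AX\rangle|=|\langle ax\rangle|\le\sigma(x)\le C(N^\varepsilon+\Lambda)\le C'N^\varepsilon+\Lambda^2.
\end{equation}

Now fix $\eta=\eta_0$ and integrate over $E$. For real $e,e'$, the residue theorem gives
\begin{align*}
\int_\R\frac{\dd E}{(e-z)(e'-\bar z)}&=\frac{2\pi\ii}{e'-e+2\ii\eta},\\
\int_\R\IM\frac1{e-z}\,\IM\frac1{e'-z}\,\dd E&=\frac{2\pi\eta}{(e-e')^2+4\eta^2}.
\end{align*}
The real part of the first integral is twice the second. The weights $\langle\Pi_eA\Pi_{e'}A\rangle$ are non-negative and symmetric in $e,e'$, so the spectral theorem yields
\begin{equation}\label{eq:I}
\mathcal I:=\int_\R\Lambda^2\,\dd E=\frac12\int_\R\langle AX\rangle\,\dd E=\sum_{e,e'}\frac{2\pi\eta\,\langle\Pi_eA\Pi_{e'}A\rangle}{(e-e')^2+4\eta^2}<\infty.
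\end{equation}
We use \eqref{eq:key} for $|E|\le N^\varepsilon$, and $|\langle AX\rangle|\le\|G\|^2\le4/E^2$ otherwise. This gives $2\mathcal I\le CN^{2\varepsilon}+\mathcal I$. Keeping only the terms $e=e'$ in \eqref{eq:I}, we conclude that
\[
\sum_e\langle\Pi_eA\Pi_eA\rangle\le\frac{2\eta_0}\pi\,\mathcal I\le CN^{-1/2+4\varepsilon}.
\]
As $\varepsilon$ can be taken arbitrarily small, \eqref{eq:goal} follows.\qed

\subsubsection{Proof of Lemma \ref{lem:err}}\label{sec:pferr}
Put $X^{(i)}=G^{(i)}A(G^{(i)})^*$. By \eqref{eq:schur}, the $i$-th row of $G$ is $g_i(\delta_i^*-h_i^*G^{(i)})$. Since $G^{(i)}A\delta_i=0$, it follows that $x_i=|g_i|^2(a_i+h_i^*X^{(i)}h_i)$. Thus
\begin{equation}\label{eq:errors}
\Upsilon_i=h_i^*G^{(i)}h_i-(Sg)_i-h_{ii},\qquad\Theta_i=h_i^*X^{(i)}h_i-(Sx)_i.
\end{equation}
The trace norm of a matrix dominates both its Hilbert--Schmidt norm and the $\ell^1$-norm of its diagonal. For $Y\in\{G,X\}$, Lemma~\ref{lem:mom} therefore gives
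\[
h_i^*Y^{(i)}h_i-\sum_jS_{ij}Y_{jj}\prec\frac{\|Y\|_\hs+\|Y-Y^{(i)}\|_1}N.
\]
The matrix $G-G^{(i)}$ has rank one, so $\|G-G^{(i)}\|_1\le2/\eta$ and $\|X-X^{(i)}\|_1\le4/\eta^2$. As $\eta\ge N^{-1/2}$ and $h_{ii}\prec N^{-1/2}$, we obtain
\begin{equation}\label{eq:errbound}
\Upsilon_i\prec N^{-1/2}+N^{-1}\|G\|_\hs,\qquad\Theta_i\prec1+N^{-1}\|X\|_\hs.
\end{equation}
If $\|H\|\le N$, then by \eqref{eq:errors} all terms here are $N^C$-Lipschitz in $z\in\mathbb D$. A union bound over a grid of mesh $N^{-C-1}$ shows that \eqref{eq:errbound} holds for all $i$ and $z\in\mathbb D$ simultaneously. Finally, by the Ward identity,
\[
\frac{\|G\|_\hs}N=\frac{\sqrt{\eta\langle\IM g\rangle}}{\sqrt N\eta},\qquad\frac{\|X\|_\hs}N=\frac\Lambda{\sqrt N\eta}.
\]
The lemma follows because $\sqrt N\eta\ge N^{2\varepsilon}$.\qed

\subsubsection{Proof of Lemma \ref{lem:flat}}\label{sec:pfflat}
Let $y=\IM g$, which has positive entries. Lemma~\ref{lem:err} implies $\|\Upsilon\|_\infty\le2N^{-\varepsilon}(\eta+\langle y\rangle)$. Averaging the imaginary part of the first equation in \eqref{eq:sce} gives
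\[
\big\langle y/|g|^2\big\rangle=\eta+\langle y\rangle+\langle\IM\Upsilon\rangle\ge(1-2N^{-\varepsilon})\langle y\rangle.
\]
Consequently, throughout $\mathbb D$,
\begin{equation}\label{eq:min}
\min_i|g_i|\le1+CN^{-\varepsilon}.
\end{equation}

Suppose that $\|g\|_\infty^2\le1+\kappa$ at some $z\in\mathbb D$. Then $\|\Upsilon\|_\infty\le3N^{-\varepsilon}\sqrt\eta$. With $v=Sg+\Upsilon$, the same equation gives $g_i-g_j=g_ig_j(v_i-v_j)$. By \eqref{eq:gap},
\[
\sigma(g)\le(1+\kappa)\sigma(v)\le(1-\kappa^2)\sigma(g)+2\|\Upsilon\|_\infty,
\]
and so $\sigma(g)\le CN^{-\varepsilon}\sqrt\eta\le\sqrt\eta$. The last bound in \eqref{eq:gap} then yields $|g_i-g_j|\le2|v_i-v_j|\le CN^{-\varepsilon}$. Together with \eqref{eq:min}, this improves our supposition to $\|g\|_\infty^2\le1+\kappa/2$.

Hence the continuous function $\|g\|_\infty^2$ takes no value in $(1+\kappa/2,1+\kappa]$ on the connected set $\mathbb D$. It is at most $1$ when $\eta=1$. The supposition, and with it the bound on $\sigma(g)$, therefore holds on all of $\mathbb D$.\qed

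\section{Dynamical typicality: Proof of Theorem \ref{thm:dyn}}\label{sec:dyn}

Let $\Gamma$ be the positively oriented boundary of the strip $|\IM z|\le2$. For $z\in\Gamma$ put
\[
m(z)=\int_{-2}^2\frac{\rho(x)\,\dd x}{x-z},\qquad\rho(x)=\frac1{2\pi}\sqrt{4-x^2},
\]
so that $-1/m=z+m$ and $|m|\le1/2$. The following estimate is proved in Section~\ref{sec:pfglobal}.

\begin{lemma}[Two resolvents far from the real axis]\label{lem:global}
Let $A=\diag(a)$ with $\|a\|_\infty\le1$ and $B\in\C^{N\times N}$ be deterministic. For $z,\tilde z\in\Gamma$ put $m=m(z)$, $\tilde m=m(\tilde z)$ and $\xi=\sum_{n\ge0}(m\tilde m)^{n+1}S^na$. Then, uniformly in $a,B,z,\tilde z$,
\[
\tr\big[B\big(G(z)AG(\tilde z)-\diag(\xi)\big)\big]=\OO_p\big(N^{-1/2}\|B\|_\hs\big).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:dyn}}
The Chebyshev polynomials defined by $u_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$ form an orthonormal basis of $L^2(\rho)$. Write $\hat f(n)=\int fu_n\rho$ and consider the bilinear form
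\[
\Delta(f_1,f_2)=\tr\big[\varrho f_1(H)P_\nu f_2(H)\big]-\sum_{n\ge0}\hat f_1(n)\hat f_2(n)(Q^n)_{\mu\nu}.
\]
Since $0\le(Q^n)_{\mu\nu}\le1$, Parseval's identity gives
\begin{equation}\label{eq:cont}
|\Delta(f_1,f_2)|\le2\sup_\Sigma|f_1|\,\sup_\Sigma|f_2|,\qquad\Sigma=\spec(H)\cup[-2,2].
\end{equation}
For $f(x)=\ee^{\ii tx}$, the formulas \eqref{eq:Jint} and \eqref{eq:Jrec} show that
\[
\hat f(n)=\frac1\pi\int_0^\pi\ee^{2\ii t\cos\theta}\big(\cos(n\theta)-\cos((n+2)\theta)\big)\,\dd\theta=\ii^n\,\frac{(n+1)J_{n+1}(2t)}t.
\]
Thus $\tau_n(t)=|\hat f(n)|^2$ and $\sum_n\tau_n(t)=1$. The error in \eqref{eq:dyn} is $\Delta(\ee^{\ii tx},\ee^{-\ii tx})$.

Next let $r_z(x)=(x-z)^{-1}$. The generating function $\sum_nu_n(x)s^n=(1-xs+s^2)^{-1}$, taken at $s=-m$, gives $\hat r_z(n)=(-1)^nm^{n+1}$. If $A=P_\nu$, then $(S^na)_i=(Q^n)_{\mu\nu}$ for $i\in I_\mu$. So Lemma~\ref{lem:global} with $B=\varrho$ says that
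\[
\Delta(r_z,r_{\tilde z})=\OO_p\big(N^{-1/2}\|\varrho\|_\hs\big),\qquad z,\tilde z\in\Gamma.
\]
To pass to exponentials, fix $\varepsilon>0$ and an integer $k\ge1/\varepsilon$, and set
\[
f_\pm(z)=\exp\big(\pm\ii tz-(z/N^\varepsilon)^{2k}\big).
\]
These entire functions decay rapidly in the strip, and $\int_\Gamma|f_\pm||\dd z|\le C_k\ee^{2t}N^\varepsilon$. On $\R$, Cauchy's formula gives $f_\pm=-(2\pi\ii)^{-1}\int_\Gamma f_\pm(z)r_z\,\dd z$. By \eqref{eq:cont} these integrals commute with $\Delta$, and Minkowski's inequality yields
\[
\Delta(f_+,f_-)\prec\ee^{4t}N^{2\varepsilon-1/2}\|\varrho\|_\hs.
\]
On $\Sigma$ we have $|f_\pm(x)-\ee^{\pm\ii tx}|\le(2+\|H\|)^{2k}N^{-2}\prec N^{-2}$. By \eqref{eq:cont}, replacing $f_\pm$ by $\ee^{\pm\ii tx}$ costs $\OO_\prec(N^{-2})$, which is negligible because $\|\varrho\|_\hs\ge N^{-1/2}$. As $\varepsilon$ can be taken arbitrarily small, \eqref{eq:dyn} follows.\qed

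\subsection{Proof of Lemma \ref{lem:global}}\label{sec:pfglobal}
On $\C^N\oplus\C^N$ define
\begin{gather*}
\bG=\begin{pmatrix}H-z&-A\\0&H-\tilde z\end{pmatrix}^{-1}=\begin{pmatrix}G(z)&G(z)AG(\tilde z)\\0&G(\tilde z)\end{pmatrix},\\
\bM=\begin{pmatrix}m&\diag(\xi)\\0&\tilde m\end{pmatrix},\qquad\bB=\begin{pmatrix}0&0\\B&0\end{pmatrix}.
\end{gather*}
We have to estimate $T=\tr[\bB(\bG-\bM)]$. Introduce the $2N\times2$ matrices $\bd_i=\delta_i\oplus\delta_i$ and $\bh_i=h_i\oplus h_i$, and the $2\times2$ matrices
\[
\bg_i=\bd_i^*\bG\bd_i,\qquad\bmm_i=\bd_i^*\bM\bd_i,\qquad Z_i=\begin{pmatrix}z&a_i\\0&\tilde z\end{pmatrix}.
\]
Let $\bG^{(i)}$ be obtained from $\bG$ by replacing each $G$ with $G^{(i)}$. Since $A$ is diagonal, the Schur complement formula for the two copies of the index $i$ has the same form as \eqref{eq:schur}:
\begin{equation}\label{eq:schur2}
\begin{gathered}
\bG=\bG^{(i)}+(\bd_i-\bG^{(i)}\bh_i)\,\bg_i\,(\bd_i^*-\bh_i^*\bG^{(i)}),\\
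-\bg_i^{-1}=Z_i+\bh_i^*\bG^{(i)}\bh_i-h_{ii}.
\end{gathered}
\end{equation}
The norms of $\bG$, $\bG^{(i)}$ and $\bg_i$ are at most $\frac12+\frac14$, and $\|\bmm_i\|\le\frac12+\frac13$.

\medskip\noindent\underline{Step 1: The diagonal.}
From $-1/m=z+m$ and $\xi=m\tilde m(a+S\xi)$ we get $-\bmm_i^{-1}=Z_i+\sum_jS_{ij}\bmm_j$. Comparing with \eqref{eq:schur2} gives
\begin{equation}\label{eq:diff}
\bg_i-\bmm_i=\bg_i\Big(\sum_jS_{ij}(\bg_j-\bmm_j)+\bU_i\Big)\bmm_i,
\end{equation}
where $\bU_i=\bh_i^*\bG^{(i)}\bh_i-\sum_jS_{ij}\bg_j-h_{ii}$. The matrix $\bG-\bG^{(i)}$ has rank at most two, so it and its four blocks have trace norm at most $3$. Hence
\[
\E_i\bU_i=\sum_jS_{ij}\bd_j^*(\bG^{(i)}-\bG)\bd_j=O(N^{-1}),
\]
and $\bU_i=\OO_p(N^{-1/2})$ by Lemma~\ref{lem:mom}. We claim that
\begin{equation}\label{eq:diag}
\bg_i-\bmm_i=\OO_p(N^{-1/2}),\qquad\E\bg_i-\bmm_i=O(N^{-1}).
\end{equation}
For the first bound, take $L^p$-norms in \eqref{eq:diff} and maximize over $i$. The sum over $j$ is absorbed on the left because $\|\bg_i\|\|\bmm_i\|\le5/8$. The first bound allows us to replace the prefactor $\bg_i$ in \eqref{eq:diff} by $\bmm_i$, at a cost $\OO_p(N^{-1})$. Taking expectations and absorbing the sum again, now with $\|\bmm_i\|^2\le25/36$, gives the second bound.

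\medskip\noindent\underline{Step 2: The expectation.}
Define $\beta_i\ge0$ by
\[
\beta_i^2=\|B\delta_i\|^2+\|B^*\delta_i\|^2+N^{-1}\|B\|_\hs^2,\qquad\text{so that}\qquad\sum_i\beta_i^2=3\|B\|_\hs^2.
\]
By \eqref{eq:schur2} we have $\bd_i^*\bG=\bg_i(\bd_i^*-\bh_i^*\bG^{(i)})$, and so
\[
T=\sum_i\tr\big[(\bg_i-\bmm_i)\,\bd_i^*\bB\bd_i-\bg_i\bl_i\big],\qquad\bl_i=\bh_i^*\bG^{(i)}\bB\bd_i.
\]
Here $\E\bl_i=0$, and $\bl_i=\OO_p(N^{-1/2}\beta_i)$ by Lemma~\ref{lem:mom}. In particular $\E[\bg_i\bl_i]=\E[(\bg_i-\bmm_i)\bl_i]$. By \eqref{eq:diag} and Cauchy--Schwarz,
\[
|\E T|\le\frac CN\sum_i\beta_i\le CN^{-1/2}\|B\|_\hs.
\]

\medskip\noindent\underline{Step 3: The fluctuation.}
Again by \eqref{eq:schur2},
\[
\tr(\bB\bG)=\tr(\bB\bG^{(i)})+\tr(\bg_i\bk_i),\qquad\bk_i=(\bd_i^*-\bh_i^*\bG^{(i)})\,\bB\,(\bd_i-\bG^{(i)}\bh_i).
\]
Given $H^{(i)}$, each entry of $\bk_i$ is a sum of a constant of modulus at most $\beta_i$, linear forms in $h_i$ and $\bar h_i$ with coefficient vectors of norm at most $\beta_i$, and a quadratic form $h_i^*Yh_i$ with $\|Y\|_\hs\le\|B\|_\hs\le\sqrt N\beta_i$. Cauchy--Schwarz and Lemma~\ref{lem:mom} thus give
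\[
\|\E_i\bk_i\|\le C\beta_i,\qquad\bk_i-\E_i\bk_i=\OO_p(N^{-1/2}\beta_i).
\]
With \eqref{eq:diag} we obtain $\bg_i\bk_i=\bmm_i\E_i\bk_i+\OO_p(N^{-1/2}\beta_i)$. Therefore $T$ equals a function of $H^{(i)}$ plus $\OO_p(N^{-1/2}\beta_i)$.

Let $\mathcal F_i$ be generated by the $h_{jl}$ with $j,l\le i$. A function of $H^{(i)}$ has the same conditional expectation given $\mathcal F_i$ as given $\mathcal F_{i-1}$. Hence
\[
\E[T|\mathcal F_i]-\E[T|\mathcal F_{i-1}]=\OO_p(N^{-1/2}\beta_i).
\]
By \eqref{eq:burk}, $T-\E T=\OO_p(N^{-1/2}\|B\|_\hs)$. Together with Step~2 this proves the lemma.\qed

\section{Approach to equilibrium: Proof of Theorem \ref{thm:approach}}\label{sec:approach}

In this section constants are independent of $\lambda$ and $t$, the norm of a $K\times K$ matrix is its largest absolute row sum, and $J_n$ stands for $J_n(2t)$. The oscillations of the weights $\tau_n(t)$ cancel between neighboring indices. The precise statement, proved in Section~\ref{sec:pfbessel}, is as follows.

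\begin{lemma}[Neighboring Bessel functions]\label{lem:bessel}
For $t\ge1$ and $0\le n\le t$,
\[
\pi t\,(J_n^2+J_{n+1}^2)=1+O\Big(\frac{n+1}t\Big).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:approach}}
By \eqref{eq:Q2} and \eqref{eq:Q3} we have $Q=1+\lambda\mathcal L+O(\lambda^2)$, where
\[
\mathcal L=\begin{pmatrix}-1&1\\0&0\end{pmatrix}\qquad\text{or}\qquad\mathcal L=\begin{pmatrix}-1&1&0\\0&-1&1\\0&0&0\end{pmatrix}.
\]
This generates the Markov process that jumps from $\mu$ to $\mu+1$ at rate one until it reaches $K$. Let $R_{\mu\nu}=d_\nu/N$, let $R_0=\lim_{\lambda\to0}R$, and put $V_n=Q^n-R$. Then
\begin{equation}\label{eq:limit}
V_n\to V(s):=\ee^{s\mathcal L}-R_0\qquad\text{as }\lambda\to0,\ \lambda n\to s.
\end{equation}
Since $V(s)\to0$ as $s\to\infty$, there is $s_0>0$ with $\|V_{\lceil s_0/\lambda\rceil}\|\le1/2$ for all small $\lambda$. Moreover $\|V_n\|\le2$, and $V_{n+l}=V_nV_l$ because $QR=RQ=R^2=R$. It follows that
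\begin{equation}\label{eq:decay}
\|V_n\|\le C\ee^{-c\lambda n}.
\end{equation}

Using $\sum_n\tau_n(t)=1$, we write
\[
\pi(\lambda t)^3\big(W(t)-R\big)=\lambda\sum_{n\ge0}T_n,\qquad T_n=\pi tJ_{n+1}^2\cdot\big(\lambda(n+1)\big)^2V_n.
\]
Group the terms into pairs $n=2k,2k+1$. By \eqref{eq:decay} and $\sum_n\tau_n(t)=1$, the pairs with $2k+1>t$ contribute $O((\lambda t)^3\ee^{-c\lambda t})=o(1)$. The other pairs sum to $\int_0^\infty\phi(s)\,\dd s$, where
\[
\phi(s)=\tfrac12(T_{2k}+T_{2k+1})\qquad\text{for }2k\lambda\le s<(2k+2)\lambda,\quad2k+1\le t,
\]
and $\phi=0$ elsewhere. Lemma~\ref{lem:bessel} and \eqref{eq:decay} give $\|\phi(s)\|\le C(1+s)^2\ee^{-cs}$. For fixed $s$ we have $2k/t\le s/(\lambda t)\to0$, so Lemma~\ref{lem:bessel} and \eqref{eq:limit} give $\phi(s)\to s^2V(s)/2$. By dominated convergence,
\begin{equation}\label{eq:riemann}
\pi(\lambda t)^3\big(W(t)-R\big)\longrightarrow\frac12\int_0^\infty s^2V(s)\,\dd s.
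\end{equation}
For $K=2$ we have $V(s)_{12}=-\ee^{-s}$. For $K=3$,
\[
V(s)_{12}=s\ee^{-s},\qquad V(s)_{13}=-(1+s)\ee^{-s},\qquad V(s)_{23}=-\ee^{-s}.
\]
The corresponding entries of the limit in \eqref{eq:riemann} are $-1$ and $3,-4,-1$. This proves the formula for $W_{\mu\nu}$. The one for $W_{\nu\mu}$ follows from $d_\mu(Q^n)_{\mu\nu}=d_\nu(Q^n)_{\nu\mu}$ and $d_\mu/d_\nu=\lambda^{\nu-\mu}$.\qed

\subsection{Proof of Lemma \ref{lem:bessel}}\label{sec:pfbessel}
We compare $E_n=J_n^2+J_{n+1}^2$ with the Tur\'an determinant $F_n=J_n^2-J_{n-1}J_{n+1}$. Eliminating either $J_{n-1}$ or $J_{n+1}$ by \eqref{eq:Jrec} gives
\[
F_n=E_n-\frac ntJ_nJ_{n+1}=E_{n-1}-\frac ntJ_{n-1}J_n.
\]
The first expression shows that $|F_n-E_n|\le\frac n{2t}E_n$, and hence $E_n\le2F_n$, for $0\le n\le t$. Using both expressions, we get for $1\le n\le t$
\[
|F_n-F_{n-1}|=\frac{|J_{n-1}J_n|}t\le\frac{E_{n-1}}{2t}\le\frac{F_{n-1}}t.
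\]
Thus $(1-1/t)^nF_0\le F_n\le(1+1/t)^nF_0$, and so $E_n=F_0\,(1+O(n/t))$. Finally, $\pi tF_0=\pi t(J_0^2+J_1^2)=1+O(1/t)$ by \eqref{eq:Jasy}.\qed

\appendix
\section{Additional proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:mom}}
The entries $\zeta_j$ of $h_i$ are independent, centered and $\OO_p(N^{-1/2})$. The linear bound is \eqref{eq:burk} with $D_j=\bar b_j\zeta_j$. The centered quadratic form is the sum of the martingale differences
\[
D_j=Y_{jj}\big(|\zeta_j|^2-\E|\zeta_j|^2\big)+\bar\zeta_j\sum_{l<j}Y_{jl}\zeta_l+\zeta_j\sum_{l<j}Y_{lj}\bar\zeta_l.
\]
By independence and the linear bound, $\|D_j\|_{L^p}^2\le C_pN^{-2}\sum_l(|Y_{jl}|^2+|Y_{lj}|^2)$. Another use of \eqref{eq:burk} gives the quadratic bound.

For the norm, expand $\E\tr H^{2k}$ over closed walks of length $2k$. A walk contributes only if it uses each of its edges at least twice, in which case it visits at most $k+1$ vertices. There are at most $C_kN^{k+1}$ such walks, and by H\"older's inequality each contributes at most $C_kN^{-k}$. Hence $\E\|H\|^{2k}\le C_kN$ for every $k$, and Markov's inequality gives $\|H\|\prec1$.\qed

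\end{document}
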